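\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pev}{\partial ev}
\DeclareMathOperator{\sh}{sh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
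\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ld}[1]{L^{\dagger}_{#1}}
\newcommand{\LL}[1]{\mathbf{L}^{\dagger}_{#1}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xto}{\xrightarrow}

\title{Evaluation maps for free loop spaces and arbitrary stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeh, Schlank and Stapleton made the evaluation map on iterated free loop spaces natural for transfers along finite covers, and then for stable maps between classifying spaces of fusion systems. We extend their functors to exact endofunctors of all $p$-complete spectra. Consequently the $p$-adic evaluation map is natural for every stable map between $p$-profinite spaces. No profinite completion is needed for $\pi$-finite spaces or for classifying spaces of compact Lie groups. We also prove a uniqueness theorem, and show that the statement fails for the geometric free loop space.
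\end{abstract}

\tableofcontents

\section{Introduction}

Evaluating a loop at a point of the circle gives a map
\[
S^1\times \Map(S^1,X)\to X
\]
that is natural for continuous maps. Reeh, Schlank and Stapleton \cite{RSS1} ask whether it is also natural for stable maps: can a map $f\colon\Sigma^\infty_+X\to\Sigma^\infty_+Y$ be lifted along the evaluation maps, functorially in $f$?

Their main theorem treats the maps that come from the category $\Cov$ of spans $X\twoheadleftarrow Z\to Y$ whose left leg is a finite cover. It provides functors $\Ld n\colon\Cov\to\Cov$, equal to $(S^1)^n\times\Map((S^1)^n,-)$ on spaces, together with actions of the symmetric groups and natural evaluation, partial evaluation and iteration maps. They also show that there is no integral extension to all stable maps, already for $B\Z/2$. In \cite{RSS2} they complete at a prime $p$, use $B\Z/p^e$ as the circle, and extend the theorem to classifying spectra of saturated fusion systems. As far as we know, this is the largest full subcategory of spectra on which the theorem has been established. All of its morphisms are still built from maps of spaces and finite covers. In this paper we remove that restriction.

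Fix a prime $p$ and $1\le e\le\infty$. Let $\Sp_p$ be the $\infty$-category of $p$-complete spectra and write $\bS[X]=(\Sigma^\infty_+X)^\wedge_p$. For finite $e$ we put
\[
\T=B\Z/p^e,\qquad \Loops^nX=\Map(B(\Z/p^e)^n,X),
\]
and for $e=\infty$ we put
\[
\T=S^1,\qquad \Loops^nX=\colim_k\Map(B(\Z/p^k)^n,X).
\]
The formulas of \cite{RSS1} define $\Ld n$ on $\Cov$ in these models, with $\Ld nX=\T^n\times\Loops^nX$. We recall them in Section \ref{sec:covers}.

A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite. It is \emph{$p$-finite} if these are moreover $p$-groups. For $p$-finite $X$ and $e=\infty$, the space $\Loops^nX$ is the usual $n$-fold free loop space. A \emph{$p$-profinite space} is a pro-object $X=\{X_i\}$ of $p$-finite spaces. For such an object we put $\bS[X]=\lim\bS[X_i]$ and $\Loops^nX=\{\Loops^nX_i\}$.

\begin{theorem}\label{thm:main}
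For $n\ge0$ there are exact functors $\LL n\colon\Sp_p\to\Sp_p$ and maps
\[
\theta_X\colon\bS[\T^n\times\Loops^nX]\to\LL n(\bS[X]),
\]
natural in the space $X$, with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{$(\roman{enumi})$}\renewcommand{\labelenumi}{\theenumi}
\item\label{it:zero} For $n=0$, both $\LL 0$ and $\theta$ are the identity.
\item\label{it:cov} The functor $\LL n$ extends $\Ld n$. That is, every morphism $\alpha\colon X\to Y$ of $\Cov$ satisfies
\[
\LL n(\bS[\alpha])\circ\theta_X\simeq\theta_Y\circ\bS[\Ld n\alpha].
\]
\item\label{it:structure} The group $\Sigma_n$ acts on $\LL n$, and there are natural transformations
\[
\ev\colon\LL n\Rightarrow\Id,\qquad \pev\colon\LL{n+1}\Rightarrow\LL n,\qquad \iota\colon\LL{n+m}\Rightarrow\LL m\LL n .
\]
Under $\theta$, these correspond to the permutation, evaluation, partial evaluation and iteration maps of spaces.
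\item\label{it:equiv} The map $\theta_X$ is an equivalence if $X$ is a $\pi$-finite space, a finite complex, or the classifying space of a compact Lie group or of a $p$-local compact group. The last class includes saturated fusion systems and $p$-compact groups.
\item\label{it:pro} If $e<\infty$, then $\theta$ induces an equivalence $\bS[\T^n\times\Loops^nX]\simeq\LL n(\bS[X])$ for every $p$-profinite space $X$.
\item\label{it:unique} If $e<\infty$, the extension is unique in the following sense. Let $F$ be an exact endofunctor of $\Sp_p$ with a natural map $\eta_X\colon\bS[\T^n\times\Loops^nX]\to F(\bS[X])$ satisfying \ref{it:cov}. Then every $f\colon\bS[X]\to\bS[Y]$ with $Y$ as in \ref{it:equiv} satisfies
\[
F(f)\circ\eta_X\simeq\eta_Y\circ\theta_Y^{-1}\circ\LL n(f)\circ\theta_X .
\]
\end{enumerate}
\end{theorem}

On fusion systems we recover the functors of \cite{RSS2} (Remark \ref{rem:fusion}). The morphisms now allowed also include Becker--Gottlieb transfers, stable splittings and, by exactness, maps of nonzero degree. Writing $\widehat X$ for the $p$-profinite completion of a space $X$, we obtain an answer to the opening question with no hypothesis on $X$, $Y$ or $f$.

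\begin{cor}\label{cor:all}
Let $e<\infty$ and let $X$ and $Y$ be spaces. Every map $f\colon\bS[X]\to\bS[Y]$ determines a commutative square
\[
\xymatrix@C=4em{
\bS[\T^n\times\Loops^n\widehat X]\ar[r]^{\Ld n(f)}\ar[d]_{\ev}&\bS[\T^n\times\Loops^n\widehat Y]\ar[d]^{\ev}\\
\bS[\widehat X]\ar[r]^{\widehat f}&\bS[\widehat Y]
}
\]
that is functorial and additive in $f$. Here $\widehat f$ is the profinite completion of $f$, which is $f$ itself if $X$ and $Y$ have mod $p$ homology of finite type. If $X$ and $Y$ are as in Theorem \ref{thm:main}\ref{it:equiv}, the hats can be omitted and $e=\infty$ is allowed.
\end{cor}

The choice of circle cannot be avoided. With the geometric free loop space the answer is positive for $p$-finite spaces, by the theorem, but we show in Section \ref{sec:sharp} that it is negative for simply connected finite complexes. It is also negative for $B\Z/\ell$ unless $\ell$ is a power of $p$. We do not determine exactly which classes of spaces admit a positive answer for geometric loops.

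\subsection{Evaluation maps and power maps}

We describe the argument for $n=1$. After a shear of $\T\times\Loops X$, the evaluation map is evaluation at $0$, and $\Ld1$ sends a finite cover $\pi\colon Y\to X$ to the product of $\T$ with a stable map $w\colon\bS[\Loops X]\to\bS[\Loops Y]$. For each point over the base point of a loop, $w$ repeats the loop until its lift closes up. The ordinary transfer $t$ along $\Loops\pi$ keeps only the lifts that close up at once. Let $\psi$ be the $p$th power map on loops. The key observation is the identity
\begin{equation}\label{eq:key}
w\circ(1-\psi)=(1-\psi)\circ t .
\end{equation}
Modulo constant loops, $1-\psi$ is invertible. Hence $w$ is conjugate to the direct sum of the transfer along $\pi$ and the map induced by $t$ on $\bS[\Loops X]/\bS[X]$.

This description does not involve winding, and it makes sense for any stable map that acts on $\bS[\Loops X]$ compatibly with constant loops. For $e=1$ the resulting functor is
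\[
\LL1(E)=\bS[B\Z/p]\otimes\bigl(E\oplus\cofib(E\to E^{t\Z/p})\bigr),
\]
where $E^{t\Z/p}$ is the Tate construction for the trivial action.

The operator $1-\psi$ is familiar from the topological cyclic homology of spaces \cite{BHM}, and a formula of the same shape as \eqref{eq:key} relates restriction to the integral logarithm of a $p$-adic group ring \cite[Chapter 6]{Oliver}. A comparison of the two transfers also occurs in \cite[Section 5]{RSS2}, where the two idempotents that they attach to a fusion system are shown to have equivalent telescopes. For the ordinary transfer on geometric loop spaces, see \cite{LM}.

\subsection{Evaluation maps and the Segal conjecture}

To let a stable map act on $\bS[\Map(BA,X)]$, we use a natural map
\[
\gamma_A\colon\bS[\Map(BA,X)]\to\bS[X]^{\tau A}
\]
to the proper Tate construction, which depends only on the spectrum $\bS[X]$. The assertion that $\gamma_A$ is an equivalence is a form of the Segal conjecture. For classifying spaces it goes back to \cite{Carlsson,LMM,MSZ}. Its cohomological counterpart is the fact that Lannes' functor $T$ is defined on unstable modules \cite{Lannes}.

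Parts \ref{it:zero}--\ref{it:structure} of Theorem \ref{thm:main} do not use the Segal conjecture. The cases needed for the other parts are derived in Appendix \ref{app} from published results, chiefly a theorem of Bergsaker and Rognes \cite{BR}. We include these proofs for completeness and claim no novelty for the appendix.

\section{Covering maps and power maps}\label{sec:covers}

In this section we rewrite the functors of \cite{RSS1} in terms of power maps and prove \eqref{eq:key} in any number of variables.

\begin{convention}
We write $\cS$ for the $\infty$-category of spaces and $X^K=\Map(K,X)$. Functors and natural transformations on $\cS$ and $\Sp_p$ are meant in the $\infty$-categorical sense. Colimits and smash products $\otimes$ in $\Sp_p$ are $p$-completed. An equation between maps of spectra means that they are homotopic. Formulas involving points can be read literally by modelling spaces as Kan complexes, and $BA$ as a simplicial abelian group when $A$ is abelian.
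\end{convention}

The transfer $\pi^!\colon\bS[X]\to\bS[Y]$ of a finite cover $\pi\colon Y\to X$ is the colimit over $x\in X$ of the diagonal maps $\bS\to\prod_{y\in Y_x}\bS\simeq\bS[Y_x]$. Transfers respect pullbacks and composites, and they take disjoint unions of covers to sums. This gives the functor $\bS[-]\colon\Cov\to\Ho(\Sp_p)$. We often use the same symbol for a map or span and for its image under this functor.

\subsection{The functors $\Ld n$ in sheared coordinates}

Put $A_k=\Z/p^k$. For a finite set $I$, let
\[
\Loops^IX=\colim_k X^{BA_k^I},
\]
where $k$ runs over the integers with $1\le k\le e$. We abbreviate $\{1,\dots,n\}$ to $n$. For $e=\infty$ we model $\T$ by $B\Z$. The group $\T^I$ maps compatibly to the groups $BA_k^I$, so elements of $\Loops^IX$ can be evaluated at, and translated by, elements of $\T^I$.

On maps of spaces, $\Ld n$ is $\T^n\times\Loops^n(-)$. A finite cover $\pi\colon Y\to X$ is sent to the span
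\[
\T^n\times\Loops^nX\twoheadleftarrow\{(s,f,y)\mid\pi(y)=f(s)\}\to\T^n\times\Loops^nY .
\]
To define the right leg, let $m_i$ be the length of the orbit of $y$ under the monodromy of $f$ in the $i$th direction. The image of $(s,f,y)$ is $(s,\tilde f)$, where $\tilde f$ is determined by
\[
\tilde f(s)=y,\qquad \pi\tilde f(x)=f\bigl(m_1(x_1-s_1)+s_1,\dots,m_n(x_n-s_n)+s_n\bigr).
\]
A general span is a cover followed by a map, and $\Ld n$ sends it to the corresponding composite. Besides the permutations of coordinates, the structure maps are
\[
\ev(s,f)=f(s),\qquad \pev((s,r),f)=(s,f(-,r)),\qquad \iota((s,r),f)=\bigl(r,\ r'\mapsto(s,f(-,r'))\bigr).
\]

\begin{remark}
These are the formulas of \cite[Section 2]{RSS1}. For finite $e$ and classifying spaces of finite groups, they give the biset formulas of \cite[Section 3]{RSS1}. For $e=\infty$ and $p$-finite $X$, the map $\Loops^nX\to\Map((S^1)^n,X)$ is an equivalence. This follows by induction over a principal refinement of the Postnikov tower, since $\colim_kH^*(BA_k^n;\F_p)\cong H^*((S^1)^n;\F_p)$. On $p$-finite spaces we are therefore considering the original functor of \cite{RSS1}.
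\end{remark}

For $i\in I$, let $\psi_i$ and $\eps_i$ be the self-maps of $\Loops^IX$ given by precomposition with multiplication by $p$ and by $0$ in the $i$th coordinate. These maps commute with each other and satisfy
\begin{equation}\label{eq:rel}
\eps_i^2=\eps_i=\psi_i\eps_i .
\end{equation}
For $S\subseteq I$, the inclusion and the projection between $A_k^S$ and $A_k^I$ induce maps
\[
\rho_S\colon\Loops^IX\to\Loops^SX,\qquad c_S\colon\Loops^SX\to\Loops^IX,
\]
with $\rho_Sc_S=\id$ and $c_S\rho_S=\prod_{i\notin S}\eps_i$.

Fix a finite cover $\pi\colon Y\to X$, and let
\[
P=\{(g,y)\in\Loops^IX\times Y\mid g(0)=\pi(y)\}.
\]
The monodromy of $g$ factors through a finite $p$-group, so the orbit of $y$ in the $i$th direction has length $p^{a_i}$ for some $a_i\ge0$. The tuple $a=(a_i)_{i\in I}$ is constant on components, and we write $P=\coprod_aP_a$. By the lifting criterion, $P_0\cong\Loops^IY$.

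The map $\psi_i$ acts on $P$ by $(g,y)\mapsto(\psi_ig,y)$. It replaces the $i$th monodromy by its $p$th power. Thus it replaces $a_i$ by $\max(a_i-1,0)$ and leaves the other $a_j$ unchanged. In particular, $\psi^a=\prod_i\psi_i^{a_i}$ maps $P_a$ to $P_0$.

\begin{definition}
Let $w_I$ be the span
\[
\Loops^IX\twoheadleftarrow\coprod_aP_a\xto{(\psi^a)_a}P_0\cong\Loops^IY .
\]
Let $t_I$ be its restriction to $P_0$, that is, the transfer along $\Loops^I\pi$.
\end{definition}

\begin{lemma}\label{lem:shear}
The natural automorphism $\sh(s,f)=(s,f(s+-))$ of $\T^n\times\Loops^nX$ has the following properties.
\begin{enumerate}
\item[(a)] It conjugates $\Ld n(\pi)$ into $\T^n\times w_n$.
\item[(b)] It turns $\ev$ into $(s,g)\mapsto g(0)$, and $\pev$ into $((s,r),g)\mapsto(s,g(-,0))$.
\item[(c)] It commutes with permutations. It also commutes with $\iota$, when both loop coordinates of the target are sheared.
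\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=f(s+-)$. The shear $\tilde g=\tilde f(s+-)$ of the lift above satisfies $\tilde g(0)=y$ and $\pi\tilde g(x)=g(m_1x_1,\dots,m_nx_n)$. This is (a). Part (b) and the claim about permutations follow by substitution. Finally, shearing both loop coordinates of $\iota((s,r),f)$ gives $(r,\,r'\mapsto(s,f(s+-,r+r')))$, which is $\iota\sh((s,r),f)$.
\end{proof}

\subsection{Comparing the two transfers}

Define natural endomorphisms of $\bS[\Loops^IX]$ by
\[
d_I=\prod_{i\in I}(1-\psi_i),\qquad \kappa_I=\prod_{i\in I}(1-\eps_i),\qquad u_I=\prod_{i\in I}(1-\psi_i+\eps_i).
\]

\begin{lemma}\label{lem:u}
The map $u_I$ is an equivalence, and $u_I\kappa_I=d_I$.
\end{lemma}

\begin{proof}
The maps $\psi_i$ and $\eps_i$ act on the diagram $k\mapsto\bS[X^{BA_k^I}]$. On its $k$th term we have $\psi_i^k=\eps_i$, so \eqref{eq:rel} gives $(\psi_i-\eps_i)^k=\psi_i^k(1-\eps_i)=0$. Hence $1-\psi_i+\eps_i$ is an equivalence on each term, and therefore on the colimit. The relations \eqref{eq:rel} also give $(1-\psi_i+\eps_i)(1-\eps_i)=1-\psi_i$.
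\end{proof}

\begin{prop}\label{prop:key}
The following identities hold for every finite cover.
\begin{enumerate}
\item[(a)] For $S\subseteq I$ we have $\rho_Sw_I=w_S\rho_S$ and $w_Ic_S=c_Sw_S$. In particular, $w_I$ commutes with each $\eps_i$.
\item[(b)] We have $w_Id_I=d_It_I$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\rho_S$ and $c_S$ preserve the value at $0$, so the covers $P$ for $I$ and for $S$ are pullbacks of each other along these maps. Both maps preserve $a_i$ and commute with $\psi_i$ for $i\in S$. For $i\notin S$ we have $\rho_S\psi_i=\rho_S$ and $\psi_ic_S=c_S$. This proves (a).

For $R\subseteq I$, let $w^R$ be the restriction of the span $w_I$ to the union $P^R$ of the $P_a$ with $a_j=0$ for all $j\in R$. Thus $w^\emptyset=w_I$ and $w^I=t_I$. Let $i\notin R$. Since $\psi_i$ preserves the value at $0$ and the numbers $a_j$ for $j\in R$, the square
\[
\xymatrix{P^R\ar[r]^{\psi_i}\ar@{->>}[d]&P^R\ar@{->>}[d]\\ \Loops^IX\ar[r]^{\psi_i}&\Loops^IX}
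\]
is a pullback. The composite span $w^R\psi_i$ therefore has the same left leg as $w^R$. Its right leg on $P_a$ is $\psi^a$ if $a_i>0$, and $\psi_i\psi^a$ if $a_i=0$. Separating these two cases gives
\[
w^R\psi_i=(w^R-w^{R\cup\{i\}})+\psi_iw^{R\cup\{i\}} .
\]
Equivalently, $w^R(1-\psi_i)=(1-\psi_i)w^{R\cup\{i\}}$. Applying this once for each element of $I$ proves (b).
\end{proof}

\section{Free loops for $p$-complete spectra}\label{sec:spectra}

We now construct $\LL n$ and $\theta$, and prove parts \ref{it:zero}--\ref{it:structure} of Theorem \ref{thm:main}. The letters $A$ and $B$ denote finite abelian $p$-groups.

\subsection{Proper Tate constructions}

Let $V_A$ be the representation of $A$ on the functions $A\to\mathbb C$ with sum zero. For a $p$-complete spectrum $E$ with an action of $A$, the \emph{proper Tate construction} is
\[
E^{\tau A}=\colim_j\,(S^{jV_A}\otimes E)^{hA}.
\]
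It is the $p$-completion of the geometric fixed point spectrum $\Phi^AF(EA_+,E)$; see for instance \cite{AMGR,Yuan}. If no action is specified, we use the trivial one.

The functor $(-)^{\tau A}$ is exact. It vanishes on $\bS[A/H]$ for a proper subgroup $H$, because $S^0\to S^{V_A}$ is $H$-equivariantly null. A surjection $A\to A'$ embeds $V_{A'}$ in $V_A$ by precomposition, and so induces an \emph{inflation} map $E^{\tau A'}\to E^{\tau A}$. This makes $A\mapsto(-)^{\tau A}$ a contravariant functor on surjections.

\begin{lemma}\label{lem:mu}
The equivalence $E^{h(A\times B)}\simeq(E^{hA})^{hB}$ extends to a map
\[
\mu\colon E^{\tau(A\times B)}\to(E^{\tau A})^{\tau B}
\]
that is natural in $E$ and for inflation in each of $A$ and $B$.
\end{lemma}

\begin{proof}
Let $V_{A,B}$ consist of the functions on $A\times B$ whose sum over each $A\times\{b\}$ is zero. Then $V_{A\times B}=V_B\oplus V_{A,B}$ and $V_A\subseteq V_{A,B}$. The spectrum $E'=\colim_j(S^{jV_{A,B}}\otimes E)^{hA}$ has an action of $B$, and the inclusion induces a $B$-map $E^{\tau A}\to E'$. This map is an equivalence, since $S^{\infty V_A}\to S^{\infty V_{A,B}}$ is an equivalence of $A$-spaces. As $A$ acts trivially on $V_B$, we have maps
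\[
(S^{jV_{A\times B}}\otimes E)^{h(A\times B)}\simeq\bigl(S^{jV_B}\otimes(S^{jV_{A,B}}\otimes E)^{hA}\bigr)^{hB}\to(S^{jV_B}\otimes E')^{hB}.
\]
Their colimit is $\mu$. All the subrepresentations used are preserved by precomposition with surjections, which gives the naturality.
\end{proof}

For a space $X$, let $\gamma_A$ be the composite
\[
\bS[X^{BA}]\to\bS[X]^{hA}\to\bS[X]^{\tau A},
\]
where the first map is adjoint to evaluation. It is natural in $X$ and for inflation. By Lemma \ref{lem:mu}, the exponential law gives
\begin{equation}\label{eq:exp}
\mu\circ\gamma_{A\times B}=(\gamma_A)^{\tau B}\circ\gamma_B
\end{equation}
on $\bS[(X^{BA})^{BB}]$, compatibly with inflation.

\begin{lemma}\label{lem:gammatransfer}
For a finite cover $\pi\colon Y\to X$, there is a homotopy $(\pi^!)^{\tau A}\circ\gamma_A\simeq\gamma_A\circ(\pi^{BA})^!$ that is natural for inflation.
\end{lemma}

\begin{proof}
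A map out of $\bS[X^{BA}]$ is a family of maps out of $\bS$, indexed by $g\in X^{BA}$. The cover $g^*Y\to BA$ corresponds to a finite $A$-set $F_g$, which comes with a homotopy equivariant map to $Y$. By the definition of the transfer, the left side of the lemma is the family
\[
\bS\xto{\Delta}\bS[F_g]^{hA}\to\bS[F_g]^{\tau A}\to\bS[Y]^{\tau A},
\]
where $\Delta$ is the diagonal. Write $F_g=F_g^A\sqcup F_g'$. The summand belonging to $F'_g$ factors through $\bS[F_g']^{\tau A}=0$. The set $F_g^A$ is the set of lifts of $g$, which is the fiber of $\pi^{BA}$ over $g$. Its summand is the sum of the values of $\gamma_A$ on these lifts, and this is the right side of the lemma. The decomposition and the factorization are natural in $g$ and for inflation.
\end{proof}

For a finite set $I$, define an exact functor
\[
\Lambda_IE=\colim_kE^{\tau A_k^I}.
\]
Inflation makes $I\mapsto\Lambda_I$ a functor on injections, and $\Lambda_\emptyset=\Id$. Taking colimits over $k$, we obtain maps
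\[
\gamma_I\colon\bS[\Loops^IX]\to\Lambda_I\bS[X],\qquad \mu\colon\Lambda_{I\sqcup J}\to\Lambda_J\Lambda_I
\]
that are natural for injections. Let $\xi\colon\Loops^{I\sqcup J}X\to\Loops^J\Loops^IX$ be the map given by the exponential law. Lemma \ref{lem:gammatransfer} and \eqref{eq:exp} yield
\begin{equation}\label{eq:gamma}
\Lambda_I(\pi^!)\,\gamma_I=\gamma_I\,t_I,\qquad \mu\,\gamma_{I\sqcup J}=\Lambda_J(\gamma_I)\,\gamma_J\,\xi .
\end{equation}

\subsection{The construction of $\LL n$}

\begin{definition}\label{def:L}
For a finite set $S$, let $\bL_S$ be the total cofiber of the cube $R\mapsto\Lambda_R$ indexed by the subsets $R\subseteq S$. We define exact functors
\[
W_I=\bigoplus_{S\subseteq I}\bL_S,\qquad \LL I(E)=\bS[\T^I]\otimes W_I(E).
\]
\end{definition}

Let $\bg_S$ be the composite of $\gamma_S$ with the canonical map $\Lambda_S\to\bL_S$. For $i\in S$, the map $\gamma_S\eps_i$ factors through $\Lambda_{S\setminus\{i\}}$. Hence $\bg_S\eps_i=0$, and so $\bg_S\kappa_S=\bg_S$.

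\begin{definition}\label{def:theta}
Using Lemma \ref{lem:u}, we define natural transformations
\begin{align*}
\delta_S&=\bg_S\,u_S^{-1}\colon\bS[\Loops^SX]\to\bL_S\bS[X],\\
\vartheta_I&=(\delta_S\,\rho_S)_{S\subseteq I}\colon\bS[\Loops^IX]\to W_I\bS[X],\\
\theta&=(1\otimes\vartheta_I)\circ\sh\colon\bS[\T^I\times\Loops^IX]\to\LL I\bS[X].
\end{align*}
\end{definition}

Since $u_S$ commutes with $\kappa_S$ and $u_S\kappa_S=d_S$, we have
\begin{equation}\label{eq:delta}
\delta_S\,\kappa_S=\delta_S,\qquad \delta_S\,d_S=\bg_S .
\end{equation}

\begin{prop}\label{prop:transfer}
Every finite cover $\pi$ satisfies $\vartheta_I\,w_I=W_I(\pi^!)\,\vartheta_I$.
\end{prop}

\begin{proof}
As $\rho_Sw_I=w_S\rho_S$, it suffices to show that $\delta_Sw_S=\bL_S(\pi^!)\delta_S$ for each $S$. We may precompose with the equivalence $u_S$. By Proposition \ref{prop:key}(a), the map $w_S$ commutes with $\kappa_S$. Using \eqref{eq:delta}, Proposition \ref{prop:key}(b) and \eqref{eq:gamma}, we find
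\[
\delta_Sw_Su_S=\delta_S\kappa_Sw_Su_S=\delta_Sw_Sd_S=\delta_Sd_St_S=\bg_St_S=\bL_S(\pi^!)\,\bg_S=\bL_S(\pi^!)\,\delta_Su_S .\qedhere
\]
\end{proof}

\subsection{Properties of $\LL n$}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:zero}--\ref{it:structure}]
Part \ref{it:zero} holds by definition. For \ref{it:cov}, maps of spaces are covered by the naturality of $\theta$, and finite covers by Lemma \ref{lem:shear}(a) and Proposition \ref{prop:transfer}. Every span is a composite of one of each. We divide \ref{it:structure} into three cases.

\emph{Permutations.} The functor $\LL I$ is functorial for bijections of $I$, which gives the action of $\Sigma_n$. Bijections commute with $\sh$ and permute the maps $\rho_S$, $u_S$ and $\bg_S$. Hence they commute with $\theta$.

\emph{Evaluation and partial evaluation.} For $I'\subseteq I$, define $\LL I\Rightarrow\LL{I'}$ by projecting $\T^I$ onto $\T^{I'}$, and $W_I$ onto the summands with $S\subseteq I'$. The latter projection takes $\vartheta_I$ to $\vartheta_{I'}\rho_{I'}$, naturally in $X$. We let $\ev$ be the case $I'=\emptyset$, and $\pev$ the case in which $I'$ omits the last element. The compatibility with $\theta$ is then Lemma \ref{lem:shear}(b).

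\emph{Iteration.} Let $I$ and $J$ have $n$ and $m$ elements, and let $S\subseteq I$ and $T\subseteq J$. The maps $\mu\colon\Lambda_{S'\sqcup T'}\to\Lambda_{T'}\Lambda_{S'}$ for $S'\subseteq S$ and $T'\subseteq T$ form a map of cubes. As each $\Lambda_{T'}$ is exact, on total cofibers we get a map $\overline\mu\colon\bL_{S\sqcup T}\to\bL_T\bL_S$. The sum of these is a map $\overline\mu\colon W_{I\sqcup J}\to W_JW_I$. We claim that
\begin{equation}\label{eq:iterate}
\overline\mu\,\vartheta_{I\sqcup J}=W_J(\vartheta_I)\,\vartheta_J\,\xi .
\end{equation}

The map $u_S$ is an integer combination of self-maps of the space $\Loops^SX$. The naturality of $\delta_T$ and the additivity of $\bL_T$ therefore give $\bL_T(u_S)\,\delta_T\,\xi=\delta_T\,\xi\,u_S$. Here $u_S$ acts on $\bS[\Loops^{S\sqcup T}X]$ through the coordinates in $S$. We also have $u_T\xi=\xi u_T$. The $(S,T)$-component of the right side of \eqref{eq:iterate} is thus
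\begin{align*}
\bL_T(\bg_S\,u_S^{-1}\rho_S)\,\delta_T\,\rho_T\,\xi
&=\bL_T(\bg_S)\,\bL_T(u_S)^{-1}\,\delta_T\,\xi\,\rho_{S\sqcup T}\\
&=\bL_T(\bg_S)\,\bg_T\,\xi\,u_{S\sqcup T}^{-1}\,\rho_{S\sqcup T}\\
&=\overline\mu\,\delta_{S\sqcup T}\,\rho_{S\sqcup T},
\end{align*}
where the last step uses \eqref{eq:gamma}. This proves the claim.

We define $\iota$ to be $\bS[\T^J]\otimes(-)$ applied to the composite
\[
\bS[\T^I]\otimes W_{I\sqcup J}E\xto{1\otimes\overline\mu}\bS[\T^I]\otimes W_JW_IE\to W_J(\bS[\T^I]\otimes W_IE).
\]
The second map is the assembly map, that is, the comparison map for a constant colimit indexed by $\T^I$. The map $\iota_X$ of spaces has the same form: it is the product of $\T^J$ with
\[
\T^I\times\Loops^{I\sqcup J}X\xto{1\times\xi}\T^I\times\Loops^J\Loops^IX\to\Loops^J(\T^I\times\Loops^IX),
\]
where the second map is again the assembly map. The natural transformation $\vartheta_J$ commutes with assembly maps. Combining this with \eqref{eq:iterate} and Lemma \ref{lem:shear}(c), we obtain
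\[
\iota\circ\theta_X=\LL m(\theta_X)\circ\theta_{\Ld nX}\circ\bS[\iota_X],
\]
which is the required compatibility.
\end{proof}

\section{Suspension spectra and free loop spaces}

It remains to compute $\LL n$ on suspension spectra, to prove uniqueness, and to explain why the other circles must be excluded.

\subsection{The values of $\LL n$ on suspension spectra}

\begin{definition}
A space $X$ is \emph{admissible} if $\gamma_A\colon\bS[X^{BA}]\to\bS[X]^{\tau A}$ is an equivalence for every finite abelian $p$-group $A$.
\end{definition}

\begin{prop}\label{prop:equiv}
If $X$ is admissible, then $\theta_X$ is an equivalence.
\end{prop}

\begin{proof}
It suffices to treat $\vartheta_I$. The commuting idempotents $\eps_i$ give a decomposition
\[
\pi_*\bS[\Loops^IX]=\bigoplus_{R\subseteq I}N_R,
\]
where $N_R$ is the image of $\prod_{i\in R}(1-\eps_i)\prod_{i\notin R}\eps_i$. The map $c_S$ identifies $\pi_*\bS[\Loops^SX]$ with $\bigoplus_{R\subseteq S}N_R$, and $\rho_S$ is the projection onto this sum.

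By admissibility, $\gamma$ identifies the cube $S\mapsto\bS[\Loops^SX]$ with the cube $S\mapsto\Lambda_S\bS[X]$. On homotopy groups, its edges are the inclusions of the sums above. Taking cofibers in one direction at a time shows that $\pi_*\bL_S\bS[X]\cong N_S$, with $\bg_S$ the projection onto $N_S$. The automorphism $u_S$ commutes with the $\eps_i$, so it restricts to an automorphism of each summand. Therefore $\pi_*\vartheta_I$ is the direct sum over $S$ of the automorphisms $u_S^{-1}$ of $N_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:equiv} and \ref{it:pro}]
The spaces in \ref{it:equiv} are admissible by Proposition \ref{prop:examples}. For \ref{it:pro}, let $X=\{X_i\}$. As $e$ is finite, $\LL n$ is obtained by finite colimits from functors of the form $\bS[\T^n]\otimes(-)^{\tau A}$. Lemma \ref{lem:cont} then shows that $\LL n(\bS[X])\simeq\lim\LL n(\bS[X_i])$. The required equivalence is the limit of the equivalences $\theta_{X_i}$.
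\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By Lemma \ref{lem:hat}, an exact functor takes $f$ to a map $\widehat f\colon\bS[\widehat X]\to\bS[\widehat Y]$. The square is the naturality square of $\ev\colon\LL n\Rightarrow\Id$ at $\widehat f$, rewritten using Theorem \ref{thm:main}\ref{it:pro}. For the last sentence of the corollary, use $f$ itself and part \ref{it:equiv}.
\end{proof}

\begin{remark}
For $n=1$ and finite $e$, the lift has a short formula. Let $X$ and $Y$ be admissible, and let $f^\tau\colon\bS[\Loops X]\to\bS[\Loops Y]$ correspond to $f^{\tau A_e}$ under $\gamma$. In sheared coordinates, $\Ld1(f)$ is the smash product of $\bS[\T]$ with
\[
c_\emptyset\, f\,\rho_\emptyset+(1-\psi)\,f^\tau\,(1+\psi+\dots+\psi^{e-1}).
\]
Indeed, $\vartheta c_\emptyset=(1,0)$ and $\vartheta(1-\psi)=(0,\bg)$, while $\bg\,(1+\psi+\dots+\psi^{e-1})=\delta(1-\eps)=\delta$.
\end{remark}

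\begin{remark}\label{rem:fusion}
Take $e$ finite and large, as in \cite{RSS2}. The stable maps between classifying spectra of finite $p$-groups form finitely generated $\Z_p$-modules, generated by spans. Additive maps between such modules are $\Z_p$-linear. By Theorem \ref{thm:main}\ref{it:cov}, the map $\theta$ therefore identifies $\LL n$ with the functor of \cite{RSS2} on finite $p$-groups. The classifying spectrum of a saturated fusion system is a retract of that of its underlying $p$-group, so this natural isomorphism extends uniquely to fusion systems.
\end{remark}

\subsection{Uniqueness of the extension}

We prove part \ref{it:unique} of Theorem \ref{thm:main} for every space $X$ and every admissible $Y$. A general stable map is not a combination of spans. However, the spectrum of all maps from $\bS[\T^n]$ to $\bS[Y]$ is described by a single span, and this is enough.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:unique}]
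Put $A=A_e^n$ and $K=BA=\T^n$, so that $\Ld nX=K\times X^K$. For a space $Z$, define
\[
j_Z\colon K\times Z\to\Ld n(Z\times K),\qquad j_Z(s,z)=(s,\ x\mapsto(z,x)).
\]
Being exact, $F$ acts on mapping spectra. In particular there is a map $F(\bS[K])\otimes\bS[Y]^{hA}\to F(\bS[Y])$. Precomposing with $\eta_Kj_{\ast}\colon\bS[K]\to F(\bS[K])$ gives a map
\[
\phi\colon\bS[K]\otimes\bS[Y]^{hA}\to F(\bS[Y]).
\]
Let $g\colon\bS[Z\times K]\to\bS[Y]$ be any map, with adjoint $g^\flat\colon\bS[Z]\to\bS[Y]^{hA}$. Then
\begin{equation}\label{eq:yoneda}
\phi\circ(1\otimes g^\flat)=F(g)\circ\eta_{Z\times K}\circ j_Z .
\end{equation}
Indeed, since $\eta$ commutes with assembly maps, both sides are the composite
\[
\bS[Z]\otimes\bS[K]\to\bS[Z]\otimes F(\bS[K])\to F(\bS[Z\times K])\xto{F(g)}F(\bS[Y]).
\]

By Lemma \ref{lem:tomdieck}, there are a space $Z$ and a span $\sigma$ from $Z\times K$ to $Y$ for which $\sigma^\flat$ is an equivalence. As $\eta$ satisfies \ref{it:cov}, equation \eqref{eq:yoneda} for $g=\sigma$ gives
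\[
\phi=\eta_Y\circ b,\qquad\text{where}\quad b=\Ld n(\sigma)\circ j_Z\circ(1\otimes\sigma^\flat)^{-1}.
\]
The map $b$ does not depend on $(F,\eta)$.

Now apply \eqref{eq:yoneda} to the space $X^K$ and the map $g=f\circ\ev$. Since $\Ld n(\ev)\circ j_{X^K}$ is the identity, we get
\[
F(f)\circ\eta_X=\eta_Y\circ b\circ(1\otimes g^\flat).
\]
The same equation for the pair $(\LL n,\theta)$ identifies $b\circ(1\otimes g^\flat)$ with $\theta_Y^{-1}\circ\LL n(f)\circ\theta_X$.
\end{proof}

\subsection{The other circles do not admit an extension}\label{sec:sharp}

A functor on stable maps must preserve stable equivalences. This requirement alone rules out the classifying spaces of the remaining cyclic groups as circles. It also shows that the hats in Corollary \ref{cor:all} cannot always be omitted.

\begin{prop}\label{prop:sharp}
In each of the following cases $\bS[X]\simeq\bS[Y]$, but the spectra $\bS[BC\times X^{BC}]$ and $\bS[BC\times Y^{BC}]$ are not equivalent.
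\begin{enumerate}
\item[(a)] $C=\Z$, $X=S^3\times S^3$ and $Y=S^3\vee S^3\vee S^6$.
\item[(b)] $C$ is finite cyclic of order divisible by a prime $q\ne p$, $X=B\Z/q$ and $Y=\ast$.
\item[(c)] $C=\Z/p^e$ with $e$ finite, $X$ is the classifying space of the group of all permutations of $\mathbb N$, and $Y=\ast$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), the spaces are equivalent after one suspension. As $S^3$ is a group, $X^{S^1}\simeq(S^3\times\Omega S^3)^2$, and the mod $p$ Betti numbers of this space grow at most linearly. The space $Y$ retracts onto $S^3\vee S^3$. The chains on $\Omega(S^3\vee S^3)$ are equivalent to the tensor algebra on a two-dimensional $\F_p$-vector space $V$ in degree $2$. By \cite{Goodwillie}, the homology of the free loop space of $S^3\vee S^3$ is the Hochschild homology of this algebra. In degree $2m$ it contains the cyclic coinvariants of $V^{\otimes m}$, which have dimension at least $2^m/m$. The Betti numbers of $S^1\times X^{S^1}$ and $S^1\times Y^{S^1}$ therefore differ.

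In (b) the space $X$ is $\F_p$-acyclic, and in (c) it is acyclic by \cite{HM}. In both cases there is a nontrivial homomorphism $C\to\pi_1X$. Thus $X^{BC}$ is disconnected, whereas $Y^{BC}$ is a point.
\end{proof}

\appendix
\section{The Segal conjecture for mapping spaces}\label{app}

Here we verify admissibility for the spaces in Theorem \ref{thm:main} and prove the continuity statements used above. Throughout, $A$ is a finite abelian $p$-group. Our main input is the following result.

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{thm:BR}
Let $G$ be a finite $p$-group, and let $E$ be a flat orthogonal spectrum that is bounded below and has mod $p$ homology of finite type. Then the map $(E^{\wedge G})^G\to(E^{\wedge G})^{hG}$ is an equivalence after $p$-completion.
\end{theorem}

For a space $Z$ with an action of $A$, let $RZ=\Map(EA,Z)$. This is a genuine $A$-space with $(RZ)^H=Z^{hH}$. Consider the natural map of genuine $A$-spectra
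\begin{equation}\label{eq:borel}
\Sigma^\infty_A(RZ)_+\to F(EA_+,\bS[Z]).
\end{equation}
By the tom Dieck splitting \cite[V.11]{LMS}, on $p$-completed $A$-fixed points it becomes a natural map
\[
\beta_A\colon\bigoplus_{H\le A}\bS[(Z^{hH})_{h(A/H)}]\to\bS[Z]^{hA}.
\]

\begin{lemma}\label{lem:tomdieck}
A space $Y$, with trivial actions, is admissible if and only if $\beta_A$ is an equivalence for all $A$. The map $\beta_A$ is adjoint to a span from $\bigl(\coprod_H(Y^{hH})_{h(A/H)}\bigr)\times BA$ to $Y$.
\end{lemma}

\begin{proof}
On $p$-completed geometric $H$-fixed points, \eqref{eq:borel} is $\gamma_H$. Equivalences of genuine spectra are detected by the fixed points for all subgroups, and also by the geometric fixed points for all subgroups. Applying this modulo $p$ gives the first claim.

On the summand indexed by $H$, the tom Dieck map is induced by the equivariant transfer of the cover $Y^{hH}\to(Y^{hH})_{h(A/H)}$, followed by the inclusion of $(RY)^H$ in $RY$. Passing to homotopy $A$-orbits shows that the adjoint of $\beta_A$ on this summand is the span
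\[
(Y^{hH})_{h(A/H)}\times BA\twoheadleftarrow(Y^{hH})_{hA}\to Y .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tot}
Let $U^\bullet$ be a cosimplicial space whose terms are $p$-finite and $m$-truncated for a fixed $m$. Then $\bS[\lim U^\bullet]\to\lim\bS[U^\bullet]$ is an equivalence.
\end{lemma}

\begin{proof}
The class of $p$-finite spaces is closed under finite limits. A finite $p$-group acts nilpotently on every $\F_p$-vector space, so the Eilenberg--Moore spectral sequence converges for pullbacks of $p$-finite spaces \cite{Dwyer}. Hence $C^*(-;\F_p)$ takes finite limits of $p$-finite spaces to colimits of $E_\infty$-algebras over $\F_p$.

The partial totalizations of $U^\bullet$ are finite limits, and they stabilize because the terms are $m$-truncated. It follows that $C^*(\lim U^\bullet;\F_p)$ is the geometric realization of $C^*(U^\bullet;\F_p)$ in $E_\infty$-algebras. This realization is computed on underlying modules. All the cohomology involved is of finite type, so dualizing shows that
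\[
M\otimes\bS[\lim U^\bullet]\to\lim(M\otimes\bS[U^\bullet])
\]
is an equivalence for $M=H\F_p$. By taking extensions, the same holds for $M=\tau_{\le r}(\bS/p)$. For every space $U$, connectivity gives $\bS[U]/p\simeq\lim_r\tau_{\le r}(\bS/p)\otimes\bS[U]$. Passing to the limit over $r$ proves the lemma modulo $p$, which suffices for $p$-complete spectra.
\end{proof}

\begin{prop}\label{prop:pfinite}
Every $p$-finite space $X$ is admissible.
\end{prop}

\begin{proof}
The bar model of $EA$ gives a cosimplicial $A$-space $Z^\bullet=\Map(A^{\bullet+1},X)$ with limit $X$. Each $Z^k$ is coinduced from a finite power $U$ of $X$. Thus $\Sigma_A^\infty(RZ^k)_+$ is the smash power $(\Sigma^\infty U_+)^{\wedge A}$, and $\beta_A$ is an equivalence for $Z^k$ by Theorem \ref{thm:BR}.

It remains to see that both sides of $\beta_A$ preserve the limit of $Z^\bullet$. For the target this follows from Lemma \ref{lem:tot}. For the source, note that the functor $Z\mapsto(Z^{hH})_{h(A/H)}$ preserves cosimplicial limits of spaces. Indeed, homotopy orbits are given by the forgetful functor $\cS_{/B(A/H)}\to\cS$, which preserves weakly contractible limits. Each $(Z^k)^{hH}$ is a finite power of $X$, so its homotopy orbits are $p$-finite and truncated uniformly in $k$. Hence Lemma \ref{lem:tot} applies again.
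\end{proof}

\begin{lemma}\label{lem:cont}
Let $X=\{X_i\}$ be a $p$-profinite space and let $K$ be a CW complex with finite skeleta. Then
\[
\bS[K]\otimes\bS[X]^{\tau A}\to\lim_i\bigl(\bS[K]\otimes\bS[X_i]^{\tau A}\bigr)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Cofiltered systems of profinite abelian groups have no higher derived limits. Homotopy groups therefore commute with cofiltered limits of spectra whose homotopy groups are finitely generated over $\Z_p$. By Proposition \ref{prop:pfinite} and Lemma \ref{lem:tomdieck}, the spectra $\bS[X_i]^{hH}$ for $H\le A$ and the spectra $\bS[X_i]^{\tau A}$ are of this kind, and they are connective. In particular $\bS[X]^{hH}$ is connective.

Suppose that $E^{hH}$ is connective for all $H\le A$. Since $V_A^H\ne0$ for $H\ne A$ and $V_A^A=0$, every fixed point space of $S^{(j+1)V_A}/S^{jV_A}$ is $2j$-connected. This $A$-space can thus be built from cells of dimension greater than $2j$. Consequently $(S^{jV_A}\otimes E)^{hA}\to E^{\tau A}$ is an isomorphism on $\pi_r$ for $r<2j$.

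This applies to $\bS[X]$ and to each $\bS[X_i]$. The functor $(S^{jV_A}\otimes-)^{hA}$ preserves limits. Its value on $\bS[X_i]$ is a finite extension of shifts of the $\bS[X_i]^{hH}$, so has finitely generated homotopy groups. Letting $j$ grow proves the lemma when $K$ is a point, and hence when $K$ is finite. In general, connectivity shows that $\pi_r$ of either side depends only on the $(r+1)$-skeleton of $K$.
\end{proof}

\begin{lemma}\label{lem:hat}
There is an exact functor $E\mapsto\widehat E$ on $\Sp_p$, with a natural map $E\to\widehat E$, that sends $\bS[X]$ to $\bS[\widehat X]$. If $X$ has mod $p$ homology of finite type, then $\bS[X]\to\bS[\widehat X]$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the spectra $M$ for which $\bigoplus_r\pi_rM$ is a finite $p$-group. On these, $\Map(E,-)$ is corepresented by a pro-object. Let $\widehat E$ be its limit. If $E$ is connective with mod $p$ homology of finite type, the pro-object is $\{\tau_{\le r}(E/p^r)\}$, so $\widehat E\simeq E$.

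Write $\widehat X=\{X_i\}$. As $\Omega^\infty M$ is $p$-finite, we have $\Map(\bS[X],M)\simeq\colim_i\Map(\bS[X_i],M)$. Therefore $\widehat{\bS[X]}\simeq\lim_i\widehat{\bS[X_i]}\simeq\lim_i\bS[X_i]$.
\end{proof}

\begin{prop}\label{prop:examples}
The following spaces are admissible:
\begin{enumerate}
\item[(a)] $\pi$-finite spaces;
\item[(b)] finite complexes;
\item[(c)] classifying spaces of compact Lie groups;
\item[(d)] spaces $X$ such that $X$ and all the $X^{BA}$ are $p$-complete with mod $p$ homology of finite type;
\item[(e)] classifying spaces of $p$-local compact groups.
\end{enumerate}
\end{prop}

\begin{proof}
(a): We may assume that $X$ is connected. Let $\pi\colon X'\to X$ be the cover belonging to a Sylow $p$-subgroup of $\pi_1X$. Localizing the universal cover at $p$, fiberwise over $B\pi_1X'$, gives a map $X'\to X''$ to a $p$-finite space. Its fiber $Q$ is simply connected and $\pi$-finite, with homotopy groups of order prime to $p$. The fibers of $X'^{BA}\to X''^{BA}$ have the form $Q^{hA}$. By obstruction theory they are nonempty and simply connected, with homotopy groups $(\pi_*Q)^A$, and so they are $\F_p$-acyclic. Hence $X'$ is admissible by Proposition \ref{prop:pfinite}.

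The degree of $\pi$ is prime to $p$. The same holds for $\pi^{BA}$ over each component, because $|F^A|\equiv|F|\pmod p$ for a finite $A$-set $F$. Transfer followed by projection is therefore an equivalence on both $\bS[X]$ and $\bS[X^{BA}]$. By Lemma \ref{lem:gammatransfer}, these equivalences induce automorphisms of the kernel and cokernel of $\pi_*\gamma_A$ for $X$. These automorphisms factor through the corresponding groups for $X'$, which are zero.

(b): The point is admissible, so inflation $E\to E^{\tau A}$ is an equivalence for $E=\bS$. By exactness it is an equivalence for $E=\bS[X]$. This map is the composite of $\gamma_A$ with the inclusion of constant maps $X\to X^{BA}$, which is an equivalence by Miller's theorem \cite{Miller}.

(c): Let $B(A,G)$ classify $A$-equivariant principal $G$-bundles. On $H$-fixed points, the map $B(A,G)\to R(BG)$ is
\[
\coprod_{[\varphi\colon H\to G]}BC_G(\varphi)\to\Map(BH,BG),
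\]
which is a mod $p$ homology equivalence by \cite{DZ}. By \cite{MSZ}, the map $\Sigma_A^\infty B(A,G)_+\to F(EA_+,\Sigma^\infty_+BG)$ is completion at the augmentation ideal of the Burnside ring. As $A$ is a $p$-group, it is a $p$-adic equivalence. Thus \eqref{eq:borel} is a $p$-adic equivalence for $Z=BG$.

(d): For a space with mod $p$ homology of finite type, the Bousfield--Kan $p$-completion is the limit of the $p$-profinite completion \cite{Morel}. Writing $\widehat X=\{X_i\}$, we therefore have $X\simeq\lim X_i$ and $X^{BA}\simeq\lim X_i^{BA}$. Applying the same fact to $X^{BA}$, we see that $\widehat{X^{BA}}\to\{X_i^{BA}\}$ induces an equivalence on limits. A map of profinite spaces with this property is an equivalence \cite[Theorem E.3.1.6]{SAG}. By Lemmas \ref{lem:cont} and \ref{lem:hat}, the map $\gamma_A$ for $X$ is then the limit of the maps $\gamma_A$ for the $X_i$. These are equivalences by Proposition \ref{prop:pfinite}.

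(e): Such a space $X$ is $p$-complete, and $[BA,X]$ is a quotient of the finite set of conjugacy classes of homomorphisms from $A$ to its Sylow subgroup \cite{BLO}. By \cite{Gonzalez}, the mod $p$ cohomology of $X$ embeds in that of the Sylow subgroup, and each component of $X^{BA}$ is again the classifying space of a $p$-local compact group. Hence (d) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMGR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem{BR} H. S. Bergsaker and J. Rognes, \emph{The Segal conjecture for smash powers}, J. Topol. \textbf{16} (2023); arXiv:2207.13408.

\bibitem{BHM} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. \textbf{11} (2007).

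\bibitem{Carlsson} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984).

\bibitem{Dwyer} W. G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974).

\bibitem{DZ} W. G. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, in Algebraic Topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987.

\bibitem{Gonzalez} A. Gonz\'alez, \emph{Finite approximations of $p$-local compact groups}, Geom. Topol. \textbf{20} (2016); arXiv:1503.08856.

\bibitem{Goodwillie} T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985).

\bibitem{HM} P. de la Harpe and D. McDuff, \emph{Acyclic groups of automorphisms}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem{Lannes} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992).

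\bibitem{LMM} L. G. Lewis, J. P. May and J. E. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, in Current Trends in Algebraic Topology, CMS Conf. Proc. 2, 1982.

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{LM} J. A. Lind and C. Malkiewich, \emph{The transfer map of free loop spaces}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1604.03067.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{MSZ} J. P. May, V. P. Snaith and P. Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford \textbf{40} (1989).

\bibitem{Miller} H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. \textbf{120} (1984).

\bibitem{Morel} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996).

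\bibitem{Oliver} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem{RSS1} S. P. Reeh, T. M. Schlank and N. Stapleton, \emph{Evaluation maps and transfers for free loop spaces I}, arXiv:2108.06541.

\bibitem{RSS2} S. P. Reeh, T. M. Schlank and N. Stapleton, \emph{Evaluation maps and transfers for free loop spaces II}, arXiv:2109.13988.

\bibitem{Yuan} A. Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023); arXiv:1910.00999.

\end{thebibliography}

\end{document}
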